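\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hscale=0.8,vscale=0.85]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dvr}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\osc}{osc}
\newcommand{\Om}{\Omega}
\newcommand{\Th}{\mathcal T_h}
\newcommand{\X}{\mathbb X}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Vc}{\mathcal V_h}
\newcommand{\Wc}{\mathcal W_h}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Dc}{\mathcal D}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}

\begin{document}
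\title{Parameter-robust multipoint stress--multipoint flux methods for the Biot system on simplicial and general quadrilateral grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyze the multipoint stress--multipoint flux mixed finite element method of Ambartsumyan, Khattatov, and Yotov for the Biot system. It is known to be first order accurate, uniformly in the storativity, on simplices and on smooth grids of $h^2$-parallelograms. We prove error bounds whose constants are also independent of the Lam\'e parameter $\lambda$, the Biot--Willis constant, the size and the jumps of the permeability, and the final time. On quadrilaterals the error is $O(h+\delta)$, where $\delta$ measures the deviation of the elements from parallelograms. We show that this rate is attained, and that uniformity in $\lambda$ requires a local averaging of the stress. We then construct a symmetric correction of the method, which has the same unknowns and still reduces to a positive definite cell-centered displacement--pressure system. It is stable and first order accurate, uniformly in the same parameters, on all shape-regular quasi-uniform grids of convex quadrilaterals. Both the semidiscrete and the fully discrete methods are treated.
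\end{abstract}

\section{Introduction}
The quasistatic Biot system \cite{biot,showalter} describes the slow deformation of a porous solid filled with fluid. It is the basic model of consolidation in geomechanics and is widely used for soft tissue. In these applications the solid may be nearly incompressible, the storativity $c_0$ may vanish, and the permeability $K$ may be very small or vary by orders of magnitude between layers. Standard discretizations then lock or produce oscillating pressures \cite{PW}. Methods with parameter-independent constants have been obtained from total pressure formulations \cite{LMW}, from an inf-sup theory in space and time \cite{KZ}, and from fully mixed formulations \cite{Lee,BLMW,HKL}. They lead to saddle point systems with many unknowns per element.

Multipoint methods give much smaller systems. In the multipoint flux mixed finite element (MFMFE) method for Darcy flow \cite{WY}, and in the multipoint stress (MSMFE) method for elasticity \cite{msmfe1,msmfe2}, a vertex quadrature rule allows all but the cell-centered unknowns to be eliminated locally. Ambartsumyan, Khattatov, and Yotov \cite{AKY} coupled the two methods for the Biot system. Their main result \cite[Theorem 6.1]{AKY} is first order convergence with a constant independent of $c_0$. The constant depends on $\lambda$ and $K$, so the nearly incompressible and low permeability regimes are covered only by numerical tests. Quadrilaterals must be $O(h^2)$-perturbations of parallelograms, and neighboring elements must satisfy a further smoothness condition. For Darcy flow a non-symmetric variant handles rougher grids under a coercivity condition \cite{WXY}, and it is pointed out in \cite{AKY} that an analogue for elasticity is missing. The finite volume methods of \cite{Nord15,Nord16,KN} apply on general grids, subject to local stability conditions. More recent work treats elasticity on cuboids \cite{YY} and a locking-free control volume method on quadrilaterals \cite{FuZhao}. For a Biot version of the latter, with cell-centered rotations, robust preconditioners are constructed in \cite{WeiZhao} on $h^2$-parallelogram and Cartesian grids.

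In this paper we remove both the dependence on the parameters and the restriction on the grid. First, we bound the error of the method of \cite{AKY} by approximation errors of the exact solution. The constants do not depend on $\lambda$, $c_0$, the Biot--Willis constant, the size and the jumps of $K$, or the final time (Theorems~\ref{thm:main} and \ref{thm:discr}). One of the bounds involves no time derivatives of the solution. Second, we determine the effect of the grid. The smoothness condition is not needed, and for a clamped boundary the method is stable however distorted the quadrilaterals are (Theorem~\ref{thm:korn}). Its error is $O(h+\delta)$, where $\delta$ is the relative distortion. This rate is attained, so the method does not converge on general quadrilateral grids (Proposition~\ref{prop:rough}). Third, we introduce a symmetric correction, which changes the method only near distorted elements and corners of the traction boundary. The corrected method satisfies the same robust bounds without the distortion term, and needs no coercivity condition (Corollary~\ref{cor:rate}).

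Our approach is based on a hybrid form of the method, as in the analysis of multipoint finite volume and gradient schemes \cite{Nord15,GDM}. The main tool is an interpolant, defined by mean values on the diagonals of a quadrilateral, that commutes with the discrete divergence at every element corner. On Cartesian grids the kernel of this divergence was described in \cite{FuZhong}. The correction uses a gradient reconstructed from neighboring cell values, an idea from the schemes \cite{AEH,EGH,DiP} for scalar diffusion. We apply it only along the diagonals, which keeps the commuting property and therefore avoids locking. On quadrilaterals the stress has a checkerboard mode like that of the $Q_1$--$P_0$ Stokes element \cite{JP,BN}. As in \cite{JP}, it is removed by local averaging, and Proposition~\ref{prop:checker} shows that the averaging is necessary.

Some limitations remain. We do not prove stability of the original method when strongly distorted elements lie next to the traction boundary. The corrected method has a wider stencil, and for first order convergence each reconstruction patch must lie on one side of any material interface. Hexahedra are not considered.

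The model is stated in Section~2, and the two methods are defined in Section~3. Section~4 establishes stability and solvability, and Section~5 contains the error analysis. Section~6 treats the fully discrete methods and their reduction to a cell-centered system. Section~7 shows that the estimates are sharp.

\section{Model problem and a fully mixed weak formulation}
Let $\Om\subset\mathbb R^d$, $d=2,3$, be a bounded connected Lipschitz polygon or polyhedron. The unknowns are the poroelastic stress $\sigma$, the displacement $u$, the rotation $\gamma$, the Darcy velocity $z$, and the pressure $p$. With the elastic stress $\sigma_e=\sigma+\alpha pI$ and the fluid content $m=c_0p+\alpha\dvr u$, the Biot system in $\Om\times(0,T]$ is
\begin{gather}
A\sigma_e=\nabla u-\gamma,\qquad \sigma=\sigma^T,\qquad\gamma=-\gamma^T,\qquad -\dvr\sigma=f,\label{biot1}\\
K^{-1}z+\nabla p=0,\qquad \dt m+\dvr z=q.\label{biot2}
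\end{gather}
Here $c_0\ge0$, $0<\alpha\le1$, and $f,q\in H^1(0,T;L^2(\Om))$. As in \cite{AKY}, the boundary conditions are homogeneous: $u=0$ on $\Gamma_D$, $\sigma n=0$ on $\Gamma_N$, $p=0$ on $\Gamma_D^{pres}$, and $z\cdot n=0$ on $\Gamma_N^{vel}$. Each pair of sets partitions $\partial\Om$, and the Dirichlet parts have positive measure.

The compliance $A(x)$ is a symmetric positive definite operator on $d\times d$ matrices that preserves the symmetric and the skew-symmetric ones. With $\dev\tau=\tau-d^{-1}(\tr\tau)I$, we assume only that
\begin{equation}\label{A-hyp}
a_0|\dev\tau|^2\le A\tau:\tau\le a_1|\tau|^2,
\end{equation}
and we set $\beta=AI:I$. For an isotropic material, $A\tau:\tau=|\dev\tau|^2/(2\mu)+\beta(\tr\tau)^2/d^2$ and $\beta=d/(2\mu+d\lambda)$. Thus $a_0$ and $a_1$ depend on $\mu$ alone, and $\lambda(x)\ge0$ is arbitrary. The tensor $K(x)$ is symmetric, with eigenvalues in $[k(x),\kappa k(x)]$, where $\kappa$ is fixed and $k_{\min}=\inf k>0$.

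Throughout, $C$ and $c$ are positive constants that may depend on $\Om$, the boundary partition, $a_0$, $a_1$, $\kappa$, and the constants in the assumptions of Sections~3 and 4. They never depend on $h$, $T$, $c_0$, $\alpha$, $\beta$, or $k$. For all matrices $\tau$ and $G$,
\begin{equation}\label{A-prop}
|\dev\tau|+\beta^{1/2}|\tau|\le C|A^{1/2}\tau|,\qquad
|G|+\beta^{-1/2}|\tr G|\le C|A^{-1/2}G|,\qquad
|A^{-1/2}\dev G|\le C|G|.
\end{equation}
The first bound follows from $\beta^{1/2}|\tr\tau|=d|A^{1/2}(\tau-\dev\tau)|$ and $\beta\le da_1$. The others follow from \eqref{A-hyp} and the Cauchy--Schwarz inequality.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(\Om)$ inner product and norm, $\|\cdot\|_j$ and $|\cdot|_j$ for the $H^j$ norm and seminorm, and add a subscript for a subdomain. If $\Gamma_N=\emptyset$, a constant pressure causes no deformation, and we use the quotient norms
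\[
\|\tau\|_*=\min_{t\in\mathbb R}\|\tau-tI\|,\qquad \|\beta^{1/2}w\|_*=\min_{t\in\mathbb R}\|\beta^{1/2}(w-t)\|.
\]
If $\Gamma_N\neq\emptyset$, then $\|\cdot\|_*=\|\cdot\|$. In the fully mixed weak formulation \cite{Lee,AKY}, $\sigma$ and $z$ belong to the spaces $\X$ and $Z$ of $H(\dvr)$ fields with zero normal trace on $\Gamma_N$ and $\Gamma_N^{vel}$, respectively. Then $u$ and $p$ belong to $H^1$ and vanish on their Dirichlet boundaries. We take compatible initial data as in \cite{AKY}, so that this, and the equations without a time derivative, also hold at $t=0$.

\section{Mixed finite element discretization}
\subsection{Mixed finite element spaces and a quadrature rule}
Let $\Th$ be a conforming shape-regular grid that resolves the boundary partition. It consists either entirely of simplices or entirely of convex quadrilaterals. Elements, faces (edges if $d=2$), and vertices are denoted by $E$, $F$, and $r$. Let $h_E=\operatorname{diam}E$ and $h=\max h_E$. For a quadrilateral, let $T_{E,r}$ be the triangle formed by $r$ and its two neighbors, and let $D_{E,r}$ be the diagonal not containing $r$. Shape regularity of quadrilaterals means that of the triangles $T_{E,r}$.

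The coefficients are continuous on each closed element. Let $\eta_E$ be the least number such that $A(x)\le(1+\eta_E)A(y)$ and $K(x)\le(1+\eta_E)K(y)$ for $x,y\in E$. We assume that $\eta_E$ is uniformly bounded, and we put $k_E=\max_Ek$.

As in \cite{AKY}, $\X_h\subset\X$ and $Z_h\subset Z$ are the Piola-mapped $\mathcal{BDM}_1$ spaces, $V_h$ and $W_h$ are the piecewise constant vectors and scalars, and $\Q_h$ consists of the continuous piecewise linear or bilinear skew-symmetric matrices. The lowest order Raviart--Thomas subspaces are $\X_h^0$ and $Z_h^0$. The operator $Q^0$ takes the mean on each element.

A \emph{corner field} assigns a value $\varphi(E,r)$ to each element $E$ and vertex $r$ of $E$. Any element-wise continuous function defines one. The vertex quadrature rule is
\[
(\varphi,\psi)_Q=\sum_E(\varphi,\psi)_{Q,E}=\sum_{E,r}\nu_{E,r}\,\varphi(E,r)\cdot\psi(E,r),
\]
with $\nu_{E,r}=|E|/(d+1)$ on simplices and $\nu_{E,r}=|T_{E,r}|/2$ on quadrilaterals. We recall some facts from \cite{WY,msmfe1,msmfe2}. On each element the local spaces contain the constants, and $\|\cdot\|_{Q,E}$ is equivalent to $\|\cdot\|_E$ on them. Every vector or matrix corner field is given by a unique element-wise $\mathcal{BDM}_1$ function, with which we identify it. A field $\tau$ lies in $\X_h$ if and only if its fluxes
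\[
\tau_{E,F,r}=d^{-1}|F|\,\tau(E,r)\,n_{E,F},\qquad r\in F\subset\partial E,
\]
where $n_{E,F}$ is the outward unit normal, are opposite on the two sides of each interior face and vanish on $\Gamma_N$. Moreover, $\int_E\dvr\tau=\sum_{F,r}\tau_{E,F,r}$, and for $\tau\in\X_h^0$ the fluxes do not depend on $r$. The same statements hold for $Z_h$.

\subsection{The multipoint stress--multipoint flux method and its hybrid form}
The semidiscrete MSMFE--MFMFE method of \cite{AKY} seeks $(\sigma_h,u_h,\gamma_h,z_h,p_h)$ with values in $\X_h\times V_h\times\Q_h\times Z_h\times W_h$ such that, with $\sigma_{e,h}=\sigma_h+\alpha p_hI$ and for all $(\tau,v,\xi,\zeta,w)$ in these spaces,
\begin{equation}\label{mixed}
\begin{gathered}
(A\sigma_{e,h},\tau)_Q+(u_h,\dvr\tau)+(\gamma_h,\tau)_Q=0,\qquad(\dvr\sigma_h,v)=-(f,v),\qquad(\sigma_h,\xi)_Q=0,\\
(K^{-1}z_h,\zeta)_Q=(p_h,\dvr\zeta),\qquad
c_0(\dt p_h,w)+\alpha(\dt A\sigma_{e,h},wI)_Q+(\dvr z_h,w)=(q,w).
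\end{gathered}
\end{equation}

Let $x_E$ be the average of the vertices of $E$. On simplices put $x_{E,r}=x_E$ and $x_{F,r}=(r+\sum_{r'\in F}r')/(d+1)$. On quadrilaterals let $x_{E,r}$ and $x_{F,r}$ be the midpoints of $D_{E,r}$ and $F$. The \emph{distortion} of $E$ is
\[
\delta_E=h_E^{-1}\max_r|x_{E,r}-x_E|.
\]
It vanishes on simplices and parallelograms, and the $h^2$-parallelogram condition of \cite{AKY} reads $\delta_E\le Ch$. We regard $\delta$ and $\eta$ as piecewise constant functions.

Let $\Vc$ be the space of collections $v$ of vectors $v_E$, one per element, and $v_{F,r}$, one per face and vertex of that face, with $v_{F,r}=0$ on $\Gamma_D$. Let $\Wc$ be the scalar analogue, with $\Gamma_D^{pres}$ in place of $\Gamma_D$. In inner products $v$ stands for the piecewise constant function with values $v_E$. Put $v_{E,r}=v_E$ for now, and define the corner field
\begin{equation}\label{grad}
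\nabla_hv(E,r)=\frac1{d\,\nu_{E,r}}\sum_{F\ni r}|F|\,(v_{F,r}-v_{E,r})\otimes n_{E,F}.
\end{equation}
Let $r'$ be the neighbor of $r$ in $E$ that is not on $F$. Then $x_{F,r}-x_{E,r}$ equals $(r-r')/(d+1)$ on simplices and $(r-r')/2$ on quadrilaterals. Its product with $|F|n_{E,F}$ is $d\,\nu_{E,r}$, and it is orthogonal to the other normals at $r$. Hence \eqref{grad} is equivalent to
\begin{equation}\label{grad2}
v_{F,r}-v_{E,r}=\nabla_hv(E,r)\,(x_{F,r}-x_{E,r})\qquad\text{for the $d$ faces $F\ni r$ of $E$}.
\end{equation}
For any corner field $\tau$, \eqref{grad} gives $(\tau,\nabla_hv)_Q=\sum\tau_{E,F,r}\cdot(v_{F,r}-v_{E,r})$. Therefore $\X_h$ is the $Q$-orthogonal complement of the gradients of those $v$ whose cell values vanish, and
\begin{equation}\label{green}
(\tau,\nabla_hv)_Q=-\sum_{E,F,r}\tau_{E,F,r}\cdot v_{E,r}\qquad\forall\tau\in\X_h.
\end{equation}
The same is true for $Z_h$ and $\Wc$.

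For $\bv=(v,\xi)\in\Vc\times\Q_h$ let $\eps(\bv)=\nabla_hv-\xi$, and define
\[
a(\bv,\bv')=(A^{-1}\eps(\bv),\eps(\bv'))_Q+\theta S(v,v'),\qquad b(w,w')=(K\nabla_hw,\nabla_hw')_Q.
\]
Here $\theta=0$ for the present method; the form $S$ is defined in the next subsection. The hybrid method is: find $\bu_h=(u_h,\gamma_h)$ and $p_h$ with values in $\Vc\times\Q_h$ and $\Wc$ such that
\begin{align}
a(\bu_h,\bv)-\alpha(p_h,\tr\nabla_hv)_Q&=(f,v)&&\forall\bv\in\Vc\times\Q_h,\label{hyb1}\\
\dt m_h(w)+b(p_h,w)&=(q,w)&&\forall w\in\Wc,\label{hyb2}
\end{align}
where $m_h(w)=c_0(p_h,w)+\alpha(\tr\nabla_hu_h,w)_Q$. The stress and the velocity are the corner fields
\begin{equation}\label{recover}
\sigma_{e,h}=A^{-1}\eps(\bu_h),\qquad\sigma_h=\sigma_{e,h}-\alpha p_hI,\qquad z_h=-K\nabla_hp_h.
\end{equation}
Following \cite{AKY}, the initial value is the elliptic projection given by \eqref{hyb1} at $t=0$ and
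\begin{equation}\label{init}
m_h(w)+b(p_h,w)=(m+\dvr z,w)\qquad\forall w\in\Wc,\quad t=0.
\end{equation}

\begin{lemma}
For $\theta=0$, \eqref{hyb1}--\eqref{recover} is equivalent to \eqref{mixed}.
\end{lemma}
\begin{proof}
Equation \eqref{hyb1} says that $(\sigma_h,\nabla_hv-\xi)_Q=(f,v)$. Testing with face values gives $\sigma_h\in\X_h$. Testing with cell values and with $\xi$ gives the second and third equations in \eqref{mixed}. The first is \eqref{recover} tested with $\tau\in\X_h$, by \eqref{green}. Conversely, extend a solution $u_h$ of \eqref{mixed} by zero face values. The first equation says that $A\sigma_{e,h}+\gamma_h-\nabla_hu_h$ is orthogonal to $\X_h$. So the face values can be chosen to make \eqref{recover} hold. The flow equations are treated in the same way, using $A\sigma_{e,h}:I=\tr\nabla_hu_h$.
\end{proof}

\subsection{A corrected method on general quadrilaterals}
By \eqref{grad2}, the method assigns one cell value to the midpoints of both diagonals. This is its source of inconsistency when $\delta_E>0$, and we correct it as follows.

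For a quadrilateral $E$ and $v\in H^1(E)$, let $\bar v_{E,r}$ be the mean of $v$ on $D_{E,r}$. If $v$ is a scalar, let $\Ic_Ev$ be the average of the two diagonal means. If $v$ is a vector, let $\Ic_Ev$ be the constant vector whose component normal to each diagonal equals that of the mean of $v$ on this diagonal. In both cases set
\[
s_{E,r}(v)=\bar v_{E,r}-\Ic_Ev,
\]
and write $s_{E,r}(G)$ when $v=Gx$. Then $s_{E,r}$ takes the same value at opposite vertices. For scalars it changes sign between adjacent vertices, and for vectors it is parallel to $D_{E,r}$. The angle between the diagonals is bounded below, so $s_{E,r}$ is a bounded linear function of the difference of the two means. With the trace and Poincar\'e inequalities, this gives
\begin{equation}\label{s-bound}
|s_{E,r}(v)|\le C\|\nabla v\|_E,\qquad|s_{E,r}(G)|\le C\delta_Eh_E|G|.
\end{equation}

For the corrected method we redefine $\delta_E=1$ on the elements that have more than one edge on $\Gamma_N$. We need a reconstruction of the gradient, for scalars and for vectors.
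\begin{enumerate}[label={\bf(G)},align=left]
\item Each $E$ with $\delta_E>0$ has an edge-connected patch $\omega_E\supset E$ with a bounded number of elements, and a linear map $G_E$ of the cell values on $\omega_E$. It satisfies $h_E|G_Ev|\le C\max_{E'\subset\omega_E}|v_{E'}-v_E|$, and $G_Ev=\nabla\ell$ whenever $v_{E'}=\Ic_{E'}\ell$ for an affine function $\ell$.
\end{enumerate}
If $\delta_E=0$ or $\theta=0$, we put $\omega_E=E$ and $G_E=0$.

\begin{lemma}\label{lem:G}
On a quasi-uniform grid with $h$ small, {\bf(G)} can be satisfied. If the grid resolves a fixed partition of $\Om$ into Lipschitz subdomains, each patch can be taken inside one subdomain.
\end{lemma}
\begin{proof}
By the cone condition, the subdomain contains two segments of length $Lh$ that start at $x_E$ and form a fixed angle. Let $E'$ and $E''$ contain their end points, and let $\omega_E$ consist of the elements that meet the segments. Since $|\Ic_E(Gx)-Gx_E|\le Ch|G|$, the map
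\[
G\mapsto\big((\Ic_{E'}-\Ic_E)(Gx),\ (\Ic_{E''}-\Ic_E)(Gx)\big)
\]
is bounded below by $(cL-C)h$. It acts between spaces of equal dimension. Fix $L$ large, and let $G_Ev$ be its inverse applied to $(v_{E'}-v_E,v_{E''}-v_E)$.
\end{proof}

The \emph{corrected method} is \eqref{hyb1}--\eqref{init} with $\theta=1$, where in \eqref{grad} and in $a$ we take
\begin{equation}\label{corr}
v_{E,r}=v_E+\theta s_{E,r}(G_Ev),\qquad S(v,v')=\sum_E\delta_E^2\,(\nabla_hv-G_Ev,\nabla_hv'-G_Ev')_{Q,E}.
\end{equation}
The first formula is used for both the displacement and the pressure. The forms $a$ and $b$ remain symmetric, and \eqref{grad2} and \eqref{green} remain valid. From now on we treat both methods together, with $\theta=0$ on simplices.

\section{Stability and well-posedness of the semidiscrete methods}
On $\Vc$ and $\Wc$ we use the norm
\[
\|v\|_{1,h}^2=\sum_{E,F,r}h_E^{d-2}|v_{F,r}-v_E|^2 .
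\]
It controls the jumps of the cell values. The piecewise Poincar\'e--Friedrichs inequality \cite{Brenner03}, {\bf(G)}, and \eqref{s-bound} give
\begin{equation}\label{upper}
\|v\|^2+\|\nabla_hv\|_Q^2+\sum_E|E|\,|G_Ev|^2+\theta S(v,v)\le C\|v\|_{1,h}^2.
\end{equation}

\begin{lemma}\label{lem:darcy}
For all $w\in\Wc$, $\|w\|_{1,h}\le C\|\nabla_hw\|_Q$.
\end{lemma}
\begin{proof}
For $\theta=0$ this is \eqref{grad2}. For $\theta=1$, average \eqref{grad2} over the end points $r,r'$ of an edge. Since $s_{E,r}+s_{E,r'}=0$, this bounds $\frac12(w_{F,r}+w_{F,r'})-w_E$. It therefore bounds the jumps of the cell values, then $G_Ew$, and then $w_{E,r}-w_E$. Now apply \eqref{grad2} again.
\end{proof}

For elasticity the original method needs a condition at the traction boundary.
\begin{enumerate}[label={\bf(M1)},align=left]
\item In each element, the edges not contained in $\overline\Gamma_N$ connect all the vertices.
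\end{enumerate}
For $d=2$ this says that each element has at most one edge on $\Gamma_N$, as in \cite{AKY}. Some such condition is necessary, also on triangles: if two edges of one element lie on $\Gamma_N$ and meet at $r$, then $\gamma_h(r)$ does not appear in \eqref{mixed}.

\begin{theorem}\label{thm:korn}
There are positive constants $h_0$, $\delta_0$, and $L_0$ such that the following holds. Let $h\le h_0$, and assume one of:
\begin{enumerate}[label={\rm(C\arabic*)},nosep]
\item the grid is simplicial and satisfies {\bf(M1)};
\item the grid is quadrilateral, $\theta=1$, and {\bf(G)} holds;
\item the grid is quadrilateral, $\theta=0$, {\bf(M1)} holds, and $\delta_E\le\delta_0$ for all $E$;
\item the grid is quadrilateral and quasi-uniform, $\theta=0$, {\bf(M1)} holds, and $\delta_E\le\delta_0$ for the elements within distance $L_0h$ of $\Gamma_N$.
\end{enumerate}
Then, for all $\bv=(v,\xi)\in\Vc\times\Q_h$,
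\begin{equation}\label{korn}
\|v\|_{1,h}+\|\xi\|\le C\big(\|\eps(\bv)\|_Q+\theta S(v,v)^{1/2}\big)\le C\,a(\bv,\bv)^{1/2}.
\end{equation}
\end{theorem}
\begin{proof}
The second inequality follows from \eqref{A-prop}. Let $\eps=\eps(\bv)$ and $y(E,r)=\delta_E(\theta G_Ev-\nabla_hv(E,r))$. Then $y=0$ in case (C1), $\|y\|_Q^2=S(v,v)$ in case (C2), and $|y|\le\delta_E(|\eps|+|\xi|)$ otherwise. By \eqref{grad2}, \eqref{s-bound}, and \eqref{corr},
\[
|v_{F,r}-v_E|\le Ch_E(|\eps|+|\xi|+\theta|y|)(E,r).
\]
So it is enough to bound $\xi$.

\medskip\noindent{\bf Oscillation of the rotation.}
Let $\varrho$ be the largest value of $|\eps|+|y|$ on the neighboring elements. We write $\approx$ for equality up to $Ch_E\varrho$ between vectors, and up to $C\varrho$ between matrices. Let $\hat v_E$ be the average of the values $v_{E,r}$. Then $v_{E,r}-\hat v_E=\theta(G_Ev)(x_{E,r}-x_E)$, and \eqref{grad2} gives
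\begin{equation}\label{rigid}
\begin{aligned}
v_{F,r}&=\hat v_E+\nabla_hv(E,r)(x_{F,r}-x_E)+(\theta G_Ev-\nabla_hv(E,r))(x_{E,r}-x_E)\\
&\approx\hat v_E+\xi(r)(x_{F,r}-x_E).
\end{aligned}
\end{equation}
We claim that $\xi(r)\approx\xi(r')$ for every edge $rr'$ not contained in $\overline\Gamma_N$. If $F=E\cap E'$ is an interior face, we subtract the relations \eqref{rigid} for $E$ and $E'$ and obtain
\begin{equation}\label{interior}
(\xi(r)-\xi(r'))(x_{E'}-x_E)\approx0,\qquad r,r'\in F.
\end{equation}
If $F\subset\Gamma_D$ is an edge of a quadrilateral, then $x_{F,r}=x_{F,r'}$, and so $(\xi(r)-\xi(r'))(x_{F,r}-x_E)\approx0$. If $F\subset\Gamma_D$ is the face of a simplex opposite to $r_0$, then $\hat v_E+\xi(r)(r-r_0)/(d+1)\approx0$ for all $r\in F$. Taking the product with the $d$ independent vectors $r-r_0$ gives $\hat v_E\approx0$, and hence
\begin{equation}\label{bdry}
\xi(r)(r-r_0)\approx0,\qquad r\in F.
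\end{equation}
A skew-symmetric $2\times2$ matrix is determined by its action on one nonzero vector, so the claim follows for $d=2$. In that case only the corners at $r$ and $r'$ enter $\varrho$.

Let $d=3$, and let $rr'$ be an interior edge. Project along it, and let $\rho_i$ be the images of the surrounding vertices in cyclic order, with the edge mapped to the origin. The vectors $x_{E'}-x_E$ in \eqref{interior} project to $(\rho_{i+1}-\rho_{i-1})/4$. The matrix $\sum_i(\rho_{i+1}-\rho_{i-1})\otimes\rho_i^\perp$ is $\pm2$ times the area of the polygon $(\rho_i)$ times the identity. Hence two of these vectors are uniformly independent, and the claim follows. Now let $rr'$ lie in a face $F\subset\Gamma_D$ of $E$, and let $F'=rr'r_0$ be the other face of $E$ that contains it. If $F'\subset\Gamma_D$, then \eqref{bdry} for both faces gives $\xi(r)\approx0\approx\xi(r')$. Otherwise $F'$ is interior. Up to $C\varrho$, the axial vector of $\xi(r)-\xi(r')$ is then parallel to $F'$ by \eqref{bdry}, and parallel to a vector uniformly transversal to $F'$ by \eqref{interior}. This proves the claim.

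In case (C2), on an element with more than one edge on $\Gamma_N$, we have $\delta_E=1$, and so $\xi(r)\approx G_Ev$ at all four vertices. On all other elements {\bf(M1)} holds. Thus in every case
\begin{equation}\label{osc}
\osc_E\xi\le C\varrho,\qquad\sum_E|E|(\osc_E\xi)^2\le C(\|\eps\|_Q^2+\|y\|_Q^2).
\end{equation}

\medskip\noindent{\bf Cases (C1)--(C3).}
Let $\xi_E$ be the value of $\xi$ at one vertex of $E$, and let $\tilde v=\hat v_E+\xi_E(x-x_E)$ on $E$. Brenner's inequality \cite{Brenner04} states that piecewise $H^1$ vector fields on a shape-regular grid satisfy
\[
\sum_E\|\nabla\tilde v\|_E^2\le C\Big(\sum_E\|\nabla\tilde v+\nabla\tilde v^T\|_E^2+\sum_{F\ \rm interior}(\operatorname{diam}F)^{-1}\|[\tilde v]\|_F^2+\|\tilde v\|_{\Gamma_D}^2\Big).
\]
The first sum on the right vanishes. By \eqref{rigid} and \eqref{osc}, $\tilde v|_E(x_{F,r})\approx v_{F,r}$, and $\xi_E\approx\xi_{E'}$ for neighbors. Hence $[\tilde v]\approx0$ on interior faces, and $|\tilde v|\le Ch_E(\varrho+|\xi_E|)$ on $\Gamma_D$. Therefore
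\[
\|\xi\|^2\le C(\|\eps\|_Q^2+\|y\|_Q^2)+Ch\|\xi\|^2.
\]
This proves \eqref{korn} when $h_0$ and, in case (C3), $\delta_0$ are small.

\medskip\noindent{\bf Case (C4).}
Now the oscillation of $\xi$ need not be small. We show instead that $\xi$ is small wherever it changes sign, and then use the argument of Verf\"urth \cite{Verf} on a coarser scale. Identify $\xi$ with the scalar $\xi_{12}$.

For an interior edge $F=rr'$, \eqref{grad2} gives $v_{E'}-v_E=\xi(r)(x_{E',r}-x_{E,r})+O(h|\eps|)$, and the same at $r'$. The component of $x_{E',r}-x_{E,r}$ along $n_{E,F}$ is positive and comparable to $h$. On $\Gamma_D$ the same holds with $0$ and $x_{F,r}$ in place of $v_{E'}$ and $x_{E',r}$. Taking tangential components, we find for every edge not on $\Gamma_N$ that
\begin{equation}\label{harnack}
|\omega\,\xi(r)-\omega'\xi(r')|\le C\max|\eps|,\qquad c\le\omega,\omega'\le C,
\end{equation}
where the maximum is over the corners at $r$ and $r'$.

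Let $H=Lh$, with $L\ge4$ to be chosen. In the rest of the proof only the constants $C_L$ depend on $L$, and $h_0$ is small in terms of $L$. Attach to $\Om$ a thin collar along $\Gamma_D$, whose width decreases linearly to zero at the end points of $\Gamma_D$. This gives a fixed Lipschitz domain $\Om'$ with $\Gamma_N\subset\partial\Om'$ and $\operatorname{dist}(x,\partial\Om')\ge c\min\{1,\operatorname{dist}(x,\Gamma_N)\}$ on $\overline\Om$. For $j\in\mathbb Z^2$ let $B_j=H(j+[0,1]^2)$ and $B_j^*=H(j+[-1,2]^2)$. Let $\psi_j=\psi(x/H-j)$, where $\psi\ge0$ is smooth, equals one on $[0,1]^2$, and is supported in $[-1,2]^2$. We consider only those $j$ for which $B_j^*$ meets $\overline\Om$, and call $j$ \emph{regular} if $B_j^*\subset\Om'$. Put
\[
\xi_j=(\psi_j,\xi)_Q,\qquad|\xi|_j=(\psi_j,|\xi|)_Q,\qquad N^2=H^{-2}\sum_{j\ \rm regular}\xi_j^2,\qquad M^2=H^{-2}\sum_j|\xi|_j^2.
\]
We first prove that
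\begin{equation}\label{MN}
M\le CN+C_L\|\eps\|_Q.
\end{equation}
Choose a connected union of elements $U_j\supset B_j^*\cap\overline\Om$ of diameter at most $CH$. Let $\eps_j$ be the maximum of $|\eps|$ over all corners at its vertices. By {\bf(M1)}, these vertices are connected through edges that satisfy \eqref{harnack}. If $\xi$ has one sign on them, then $|\xi|_j=|\xi_j|$. Otherwise \eqref{harnack} gives $|\xi|\le C\eps_j$ at both ends of an edge where the sign changes, and then $|\xi|\le C_L\eps_j$ on all of $U_j$. In both cases $|\xi|_j\le|\xi_j|+C_LH^2\eps_j$.

If $j$ is not regular, then $U_j$ lies within distance $CH$ of $\Gamma_N$. By the cone condition we may enlarge $U_j$ so that it contains a square $B_{j'}^*\subset\Om$, and then $j'$ is regular. Take $L_0=CL$. Then \eqref{osc} gives $\osc_{U_j}\xi\le C_L(\eps_j+\delta_0\max_{U_j}|\xi|)$. For $C_L\delta_0\le1/2$ this implies $\max_{U_j}|\xi|\le2\min_{U_j}|\xi|+C_L\eps_j$, and so $|\xi|_j\le C|\xi|_{j'}+C_LH^2\eps_j$. Each $j'$ serves a bounded number of indices $j$, and $\sum_jH^2\eps_j^2\le C_L\|\eps\|_Q^2$. Summation gives \eqref{MN}.

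Next let $g=H^{-2}\sum_{j\ \rm regular}\xi_j\psi_j$, so that $(g,\xi)_Q=N^2$ and $\|g\|_{i,\Om'}\le CH^{-i}N$ for $0\le i\le3$. Subtract from $g$ a multiple of a fixed bump function supported in $\Om'\setminus\overline\Om$, to make its mean zero. On a bounded Lipschitz domain, every $g\in C_0^\infty$ with zero mean is the divergence of some $\varphi\in C_0^\infty$ with $\|\varphi\|_{i+1}\le C\|g\|_i$ for $0\le i\le3$ \cite[Theorem III.3.3]{Galdi}. Apply this on $\Om'$, and let $\varphi_h$ be the bilinear nodal interpolant of $\varphi$. It vanishes on $\Gamma_N$, so its row-wise curl is a divergence-free element of $\X_h^0$. By \eqref{green}, $(\curl\varphi_h,\nabla_hv)_Q=0$, and hence
\[
|(\dvr\varphi_h,\xi)_Q|=|(\curl\varphi_h,\eps)_Q|\le C(\|\varphi\|_1+h\|\varphi\|_2)\|\eps\|_Q\le CN\|\eps\|_Q.
\]
The value $\nabla\varphi_h(E,r)$ is the gradient of the linear interpolant of $\varphi$ on $T_{E,r}$. For $r\in B_j$ it differs from $\nabla\varphi(r)$ by at most $Ch\Phi_j$, where $\Phi_j=\max_{B_j^*}|\nabla^2\varphi|$. The scaled Sobolev inequality gives
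\[
H^2\sum_j\Phi_j^2\le C\sum_{i=0}^2H^{2i}\|\varphi\|_{i+2,\Om'}^2\le CH^{-2}N^2.
\]
Therefore
\[
N^2=(\dvr\varphi,\xi)_Q\le CN\|\eps\|_Q+Ch\sum_j\Phi_j|\xi|_j\le CN\|\eps\|_Q+CL^{-1}NM.
\]
Fix $L$ large, and then $\delta_0$ and $h_0$. Together with \eqref{MN}, this gives $M\le C_L\|\eps\|_Q$. Finally, $\|\xi\|_Q^2\le Ch^{-2}\sum_j|\xi|_j^2=CL^2M^2$.
\end{proof}

\begin{remark}
For $\theta=0$, the minimum of $\|\eps(\bv)\|_Q$ over the face values equals the supremum of $((v,\dvr\tau)+(\xi,\tau)_Q)/\|\tau\|_Q$ over $\X_h$. Thus \eqref{korn} implies the inf-sup condition of \cite{msmfe2,AKY}, without their smoothness assumption (M2). If $\Gamma_N=\emptyset$, case (C4) places no restriction on the distortion.
\end{remark}

The hypotheses of Theorem~\ref{thm:korn} are assumed from now on. For $w\in\Wc$ define $\bu(w)=(u(w),\gamma(w))$ and a form $B$ by
\begin{equation}\label{B}
a(\bu(w),\bv)=\alpha(w,\tr\nabla_hv)_Q\quad\forall\bv,\qquad B(w,w')=c_0(w,w')+a(\bu(w),\bu(w')).
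\end{equation}
The norms and the seminorm induced by $a$, $b$, and $B$ are denoted by $\|\cdot\|_a$, $\|\cdot\|_b$, and $\|\cdot\|_B$.

\begin{theorem}
Problem \eqref{hyb1}--\eqref{init} has a unique solution.
\end{theorem}
\begin{proof}
By \eqref{hyb1} and \eqref{korn}, $m_h(w)$ equals $B(p_h,w)$ plus a term determined by $f$. The form $B$ is symmetric and semidefinite, and $b$ is symmetric and definite by Lemma~\ref{lem:darcy}. So \eqref{init} has a unique solution. In a basis that diagonalizes both forms, \eqref{hyb2} splits into scalar linear differential equations, which take their initial values from \eqref{init}, and uniquely solvable algebraic equations.
\end{proof}

\section{Error analysis}
\subsection{Preliminaries}
Let $\chi_{E,r}$ be the barycentric coordinate of $r$ on simplices, and one half of the indicator function of $T_{E,r}$ on quadrilaterals. These functions sum to one on $E$, and $\int_E\chi_{E,r}=\nu_{E,r}$. For $\varphi\in L^2$ and a corner field $\psi$, define
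\[
P\varphi(E,r)=\nu_{E,r}^{-1}\int_E\chi_{E,r}\,\varphi,\qquad\psi^\sharp|_E=\sum_r\psi(E,r)\chi_{E,r}.
\]
Both operators preserve element-wise constants, and by Jensen's inequality
\begin{equation}\label{P}
(P\varphi,\psi)_Q=(\varphi,\psi^\sharp),\qquad\|P\varphi\|_{Q,E}\le\|\varphi\|_E,\qquad\|\psi^\sharp\|_E\le\|\psi\|_{Q,E}.
\end{equation}
On simplices $\sigma_h^\sharp=\sigma_h$. On a quadrilateral, $\sigma_h^\sharp$ is constant on each of the four triangles cut out by the diagonals, and equals there the average of two adjacent corner values.

Let $v\in H^1(\Om)$ vanish on the relevant Dirichlet boundary. On simplices its interpolant $\Ic v$ has the cell values $Q^0v$ and the face values $d|F|^{-1}\int_F\chi_{E,r}v$. On quadrilaterals it has the cell values $\Ic_Ev$, and both values on an edge are the mean of $v$ there. The trace and Poincar\'e inequalities give
\begin{equation}\label{I-bound}
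\|v-\Ic v\|_E\le Ch_E\|\nabla v\|_E,\qquad\|\Ic v\|_{1,h}\le C\|\nabla v\|,\qquad|E|^{1/2}|G_E\Ic v|\le C\|\nabla v\|_{\omega_E}.
\end{equation}
With the minimum taken over constants $G$, define
\[
\Dc_E(v)=\|\nabla v-Q^0\nabla v\|_E+\delta_E\min_G\|\nabla v-\theta G\|_{\omega_E}.
\]

\begin{lemma}\label{lem:commute}
For scalar or vector $v$,
\begin{equation}\label{consist}
\|\nabla_h\Ic v-P\nabla v\|_{Q,E}+\theta\delta_E\|\nabla_h\Ic v-G_E\Ic v\|_{Q,E}\le C\Dc_E(v).
\end{equation}
For vector $v$, at every corner,
\begin{equation}\label{commute}
\tr\nabla_h\Ic v=P\dvr v.
\end{equation}
\end{lemma}
\begin{proof}
On a simplex $\nabla\chi_{E,r}$ is constant, so $\int_E\chi_{E,r}\nabla v=\int_{\partial E}\chi_{E,r}(v-Q^0v)\otimes n$. This says that $P\nabla v=\nabla_h\Ic v$.

On a quadrilateral, the divergence theorem on $T_{E,r}$ shows that $P\nabla v(E,r)$ is given by \eqref{grad} with the edge means as face values and with $\bar v_{E,r}$ in place of $v_{E,r}$. The vector $\sum_{F\ni r}|F|n_{E,F}$ equals $|D_{E,r}|n_D$, where $n_D$ is a unit normal of $D_{E,r}$. Hence
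\[
(\nabla_h\Ic v-P\nabla v)(E,r)=\frac{|D_{E,r}|}{2\nu_{E,r}}\big(s_{E,r}(v)-\theta s_{E,r}(G_E\Ic v)\big)\otimes n_D.
\]
For vector $v$ the term in parentheses is parallel to $D_{E,r}$. So this matrix has zero trace, which is \eqref{commute}. Let $\bar G=Q^0\nabla v|_E$. By \eqref{s-bound}, the $Q$-norm of the matrix on $E$ is at most
\[
C\|\nabla v-\bar G\|_E+C\delta_Eh_E|\bar G-\theta G_E\Ic v|.
\]
For $\theta=0$ this is bounded by $C\Dc_E(v)$. For $\theta=1$ and $\delta_E>0$, apply {\bf(G)} and \eqref{I-bound} to $v-Gx$. This gives $h_E|G_E\Ic v-G|\le C\|\nabla v-G\|_{\omega_E}$ for every $G$. Also $h_E|\bar G-G|+\|P\nabla v-G\|_{Q,E}\le C\|\nabla v-G\|_E$. Both terms in \eqref{consist} are now bounded by the triangle inequality.
\end{proof}

The next lemma is a discrete version of the classical bound of a stress by its deviatoric part and its divergence \cite{ADG}.

\begin{lemma}\label{lem:trace}
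Every matrix corner field $\tau$ satisfies
\begin{equation}\label{trace}
\|\tau^\sharp\|_*\le C\Big(\|\dev\tau\|_Q+\sup_{0\ne v\in\Vc}\frac{(\tau,\nabla_hv)_Q}{\|v\|_{1,h}}\Big).
\end{equation}
Moreover, for all $w\in\Wc$,
\begin{equation}\label{B-bounds}
\alpha\|\beta^{1/2}w\|_*\le C\|w\|_B,\qquad\|w\|_B\le C(c_0+\alpha^2)^{1/2}\|w\|.
\end{equation}
\end{lemma}
\begin{proof}
Let $g=\tr\tau^\sharp$, with its mean subtracted if $\Gamma_N=\emptyset$. There is $v\in H^1$ with $v=0$ on $\Gamma_D$, $\dvr v=g$, and $\|v\|_1\le C\|g\|$. By \eqref{P} and \eqref{commute},
\[
\|g\|^2=(\tr\tau^\sharp,\dvr v)=(\tr\tau,\tr\nabla_h\Ic v)_Q=d\,(\tau-\dev\tau,\nabla_h\Ic v)_Q.
\]
Now \eqref{trace} follows from \eqref{upper} and \eqref{I-bound}.

Take $\tau=A^{-1}\eps(\bu(w))-\alpha wI$. Then $(\tau,\nabla_hv)_Q=-\theta S(u(w),v)$ by \eqref{B}, and $\|\dev\tau\|_Q\le C\|w\|_B$ by \eqref{A-prop}. Hence $\|\tau^\sharp\|_*\le C\|w\|_B$. Since $\alpha wI=(A^{-1}\eps(\bu(w)))^\sharp-\tau^\sharp$, the first bound in \eqref{B-bounds} follows from \eqref{A-prop}. The second follows from $\|\bu(w)\|_a^2=\alpha(w,\tr\eps(\bu(w)))_Q\le C\alpha\|w\|\,\|\bu(w)\|_a$.
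\end{proof}

Let $\sigma^0$ be the best $L^2$ approximation of $\sigma$ among the fields in $\X_h^0$ with $Q^0\dvr\sigma^0=Q^0\dvr\sigma$. Define $z^0\in Z_h^0$ in the same way, using the norm $\|K^{-1/2}\cdot\|$. Let $\gamma^1$ be the $L^2$ projection of $\gamma$ onto $\Q_h$. The approximation errors at a given time are
\begin{align*}
\Ec_1={}&\|\sigma-\sigma^0\|+\|\sigma-Q^0\sigma\|+\|\gamma-\gamma^1\|+\|\gamma-Q^0\gamma\|+\|(c_0+\alpha^2\beta)^{1/2}(p-\Ic p)\|\\
&+\|\eta A^{1/2}\sigma_e\|+\Big(\sum_E\Dc_E(u)^2\Big)^{1/2},\\
\Ec_2={}&\|K^{-1/2}(z-z^0)\|+\|K^{-1/2}(z-Q^0z)\|+\|\eta K^{-1/2}z\|+\Big(\sum_Ek_E\Dc_E(p)^2\Big)^{1/2}.
\end{align*}
They are seminorms of the exact solution. We write $\dot\Ec_i$ for their values at its time derivative, and $\Ec_0=\Ec_1(0)+\Ec_2(0)$.

By \eqref{hyb2}, $b(p_h,w)$ depends only on the cell values of $w$. So it defines $\dvr_hz_h\in W_h$ through $(\dvr_hz_h,w)=b(p_h,w)$. For $\theta=0$ this is $Q^0\dvr z_h$. The errors to be estimated are
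\begin{align*}
e_1={}&\|\sigma-\sigma_h^\sharp\|_*+\|\beta^{1/2}(\sigma_e-\sigma_{e,h})\|+\|\Ic u-u_h\|_{1,h}+\|\gamma-\gamma_h\|\\
&+c_0^{1/2}\|p-p_h\|+\alpha\|\beta^{1/2}(p-p_h)\|_*,\\
e_2={}&\|K^{-1/2}(z-z_h)\|+k_{\min}^{1/2}\|\Ic p-p_h\|,\\
e_3={}&(c_0+\alpha^2)^{-1/2}\|Q^0\dvr z-\dvr_hz_h\|.
\end{align*}
The next two lemmas reduce them to the single discrete error $\phi=\Ic p-p_h$.

\begin{lemma}\label{lem:elast}
Let $\tilde\bu=(\tilde u,\tilde\gamma)$ solve \eqref{hyb1} with $\Ic p$ in place of $p_h$, and let $\bu^I=(\Ic u,\gamma^1)$. Then
\[
\|\bu^I-\tilde\bu\|_a\le C\Ec_1,\qquad e_1\le C(\Ec_1+\|\phi\|_B).
\]
\end{lemma}
\begin{proof}
Define the corner field $\sigma^I=A^{-1}\eps(\bu^I)-\alpha(\Ic p)I$. Since $\nabla u-\gamma=A\sigma_e$,
\[
\sigma^I-\sigma^0=A^{-1}\big[(\nabla_h\Ic u-P\nabla u)+(P\gamma-\gamma^1)\big]+\big[A^{-1}P(A\sigma_e)-P\sigma_e\big]+(P\sigma-\sigma^0)+\alpha P(p-\Ic p)I.
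\]
The first bracket has zero trace by \eqref{commute}, so the last bound in \eqref{A-prop} applies to it. For the second we use $|A(r)^{-1/2}(A(x)-A(r))\tau|\le\eta_E|A(r)^{1/2}\tau|$. To bound $P\gamma-\gamma^1$ and $P\sigma-\sigma^0$ we insert the element means. With \eqref{P} and \eqref{consist}, we obtain
\begin{equation}\label{sigI}
\|A^{1/2}(\sigma^I-\sigma^0)\|_Q+\theta S(\Ic u,\Ic u)^{1/2}\le C\Ec_1.
\end{equation}
Next, by \eqref{green} and $Q^0\dvr\sigma^0=-Q^0f$,
\[
R(\bv):=(\sigma^0,\eps(\bv))_Q-(f,v)=-\theta\sum_{E,F,r}\sigma^0_{E,F,r}\cdot s_{E,r}(G_Ev)-(\sigma^0,\xi)_Q.
\]
On the right we may replace $\sigma^0$ by $\sigma^0-Q^0\sigma$. Indeed, $Q^0\sigma$ is symmetric, and the four fluxes of a constant field at two opposite vertices sum to zero. By \eqref{s-bound} and \eqref{upper}, $|R(\bv)|\le C\Ec_1(\|v\|_{1,h}+\|\xi\|)$. Since
\[
a(\bu^I-\tilde\bu,\bv)=(\sigma^I-\sigma^0,\eps(\bv))_Q+\theta S(\Ic u,v)+R(\bv),
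\]
the first assertion follows from \eqref{sigI} and \eqref{korn}.

Because $\tilde\bu-\bu_h=\bu(\phi)$, we have $\|\bu^I-\bu_h\|_a\le CY$, where $Y=\Ec_1+\|\phi\|_B$. By \eqref{korn} this bounds the displacement and rotation errors. The pressure errors are bounded by the definition of $B$ and by \eqref{B-bounds}. For the stress, let $\tau=\sigma^0-\sigma_h$. Then $\tau+\alpha\phi I=\sigma^0-\sigma^I+A^{-1}\eps(\bu^I-\bu_h)$, and so $\|A^{1/2}(\tau+\alpha\phi I)\|_Q\le CY$. By \eqref{A-prop},
\[
\|\beta^{1/2}(\tau+\alpha\phi I)\|+\|\dev\tau\|_Q\le CY.
\]
This bounds the second term of $e_1$, since $\sigma_e-\sigma_{e,h}=\sigma-\sigma^0+\alpha(p-\Ic p)I+\tau+\alpha\phi I$. Finally, \eqref{hyb1} gives $(\tau,\nabla_hv)_Q=R(v,0)+\theta S(u_h,v)\le CY\|v\|_{1,h}$. Hence $\|\tau^\sharp\|_*\le CY$ by \eqref{trace}. Inserting $Q^0\sigma$ shows that $\|\sigma-(\sigma^0)^\sharp\|\le C\Ec_1$, which completes the proof.
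\end{proof}

\begin{lemma}\label{lem:flow}
Define $\rho\in\Wc$ by $b(\rho,w)=b(\Ic p,w)-(\dvr z,w)$ for all $w\in\Wc$. Then
\[
\|\rho\|_b\le C\Ec_2,\qquad e_2\le C(\Ec_2+\|\phi\|_b).
\]
\end{lemma}
\begin{proof}
The fluxes of $z^0$ do not depend on $r$, and the scalar $s_{E,r}$ changes sign along each edge. So \eqref{green} gives $(z^0,\nabla_hw)_Q=-(\dvr z,w)$, and $b(\rho,w)=(z^0+K\nabla_h\Ic p,\nabla_hw)_Q$. Write
\[
z^0+K\nabla_h\Ic p=(z^0-Pz)+\big(KP\nabla p-P(K\nabla p)\big)+K(\nabla_h\Ic p-P\nabla p).
\]
As in \eqref{sigI}, this field is bounded by $C\Ec_2$ in the norm $\|K^{-1/2}\cdot\|_Q$. The estimate is local to each element, so the jumps of $k$ play no role. This proves the bound on $\rho$. The bound on $e_2$ follows from $z^0-z_h=z^0+K\nabla_h\Ic p-K\nabla_h\phi$, Lemma~\ref{lem:darcy}, and \eqref{upper}.
\end{proof}

\subsection{Main convergence result}
In the following statements $L^s$ stands for $L^s(0,T)$. Each estimate holds whenever the solution has the time derivatives that appear on its right-hand side.

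\begin{theorem}\label{thm:main}
Under the hypotheses of Theorem~\ref{thm:korn}, the solution of \eqref{hyb1}--\eqref{init} satisfies
\begin{align}
\|e_1\|_{L^2}&\le C\big(\Ec_0+\|\Ec_1\|_{L^2}+\|\Ec_2\|_{L^1}\big),\label{main1}\\
\|e_1\|_{L^\infty}+\|e_2\|_{L^2}&\le C\big(\Ec_0+\|\dot\Ec_1\|_{L^1}+\|\Ec_2\|_{L^2}\big),\label{main2}\\
\|e_2\|_{L^\infty}+\|e_3\|_{L^2}&\le C\big(\Ec_0+\|\dot\Ec_1\|_{L^2}+\|\dot\Ec_2\|_{L^1}\big).\label{main3}
\end{align}
The constant $C$ is independent of $h$, $T$, $\lambda$, $c_0$, $\alpha$, and the size and the jumps of $K$.
\end{theorem}
\begin{proof}
Let $\psi=\phi-\rho$, and define
\[
\ell(w)=c_0(\Ic p-p,w)+\alpha(\tr\nabla_h(\tilde u-\Ic u),w)_Q.
\]
The last term equals $a(\bu(w),\tilde\bu-\bu^I)$. By Lemma~\ref{lem:elast}, applied to the solution and to its time derivative,
\begin{equation}\label{ell}
|\ell(w)|\le C\Ec_1\|w\|_B,\qquad|\dt\ell(w)|\le C\dot\Ec_1\|w\|_B.
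\end{equation}
By \eqref{commute}, $(\dvr u,w)=(\tr\nabla_h\Ic u,w)_Q$. Therefore
\begin{equation}\label{ident}
(m,w)-m_h(w)=B(\phi,w)-\ell(w),\qquad(\dvr z,w)-b(p_h,w)=b(\psi,w).
\end{equation}
Subtracting \eqref{hyb2} from \eqref{biot2}, and using \eqref{init}, we obtain the error equations
\begin{align}
\dt\big[B(\phi,w)-\ell(w)\big]+b(\psi,w)&=0,\qquad t>0,\label{err}\\
B(\phi,w)-\ell(w)+b(\psi,w)&=0,\qquad t=0.\label{err0}
\end{align}
The choice $w=\phi=\psi+\rho$ in \eqref{err0} gives
\begin{equation}\label{start}
\|\phi(0)\|_B+\|\psi(0)\|_b\le C\Ec_0.
\end{equation}
We use the following elementary fact three times. If nonnegative functions satisfy $X^2+\frac12(Y^2)'\le g_1X+g_2Y$, then
\begin{equation}\label{elem}
\|X\|_{L^2}+\|Y\|_{L^\infty}\le C\big(Y(0)+\|g_1\|_{L^2}+\|g_2\|_{L^1}\big)
\end{equation}
with an absolute constant. To see this, integrate, bound $\int g_2Y$ by $\|g_2\|_{L^1}\|Y\|_{L^\infty}$, and apply Young's inequality.

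Let $\Psi(t)=\psi(0)+\int_0^t\psi$. Integrating \eqref{err} and adding \eqref{err0} gives $B(\phi,w)+b(\Psi,w)=\ell(w)$. With $w=\phi=\dt\Psi+\rho$,
\[
\|\phi\|_B^2+\tfrac12\dt\|\Psi\|_b^2=\ell(\phi)-b(\Psi,\rho)\le C\Ec_1\|\phi\|_B+C\Ec_2\|\Psi\|_b.
\]
Now \eqref{start}, \eqref{elem}, and Lemma~\ref{lem:elast} prove \eqref{main1}.

Next, $w=\phi=\psi+\rho$ in \eqref{err} gives
\[
\|\psi\|_b^2+\tfrac12\dt\|\phi\|_B^2=(\dt\ell)(\phi)-b(\psi,\rho)\le C\Ec_2\|\psi\|_b+C\dot\Ec_1\|\phi\|_B.
\]
Since $\|\Ec_i\|_{L^\infty}\le\Ec_i(0)+\|\dot\Ec_i\|_{L^1}$, Lemmas~\ref{lem:elast} and \ref{lem:flow} give \eqref{main2}.

For \eqref{main3}, note that on the kernel of $B$ both \eqref{err} and \eqref{err0} reduce to $b(\psi,w)=0$. So $\psi$ is absolutely continuous up to $t=0$. Taking $w=\dt\phi=\dt\psi+\dt\rho$ in \eqref{err}, we get
\[
\|\dt\phi\|_B^2+\tfrac12\dt\|\psi\|_b^2=(\dt\ell)(\dt\phi)-b(\psi,\dt\rho)\le C\dot\Ec_1\|\dt\phi\|_B+C\dot\Ec_2\|\psi\|_b.
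\]
By \eqref{elem} and Lemma~\ref{lem:flow}, this bounds $e_2$ and $\|\dt\phi\|_B$. Finally, \eqref{ident} and \eqref{err} give
\[
(Q^0\dvr z-\dvr_hz_h,w)=\dt\ell(w)-B(\dt\phi,w).
\]
Hence $e_3\le C(\dot\Ec_1+\|\dt\phi\|_B)$ by \eqref{B-bounds} and \eqref{ell}.
\end{proof}

To state the rates, define
\begin{align*}
N_1^2&=|\gamma|_1^2+\|A^{1/2}\sigma_e\|^2+\|(c_0+\alpha^2\beta)^{1/2}\nabla p\|^2+\sum_E\big(|\sigma|_{1,E}^2+|\nabla u|_{1,\omega_E}^2\big),\\
N_2^2&=\|K^{-1/2}z\|^2+\sum_E\big(k_E^{-1}|z|_{1,E}^2+k_E|\nabla p|_{1,\omega_E}^2\big).
\end{align*}

\begin{corollary}\label{cor:rate}
Assume in addition that $\eta_E\le Ch$. Then
\begin{equation}\label{rate}
\Ec_1\le C\big(hN_1+(1-\theta)\|\delta\nabla u\|\big),\qquad\Ec_2\le C\big(hN_2+(1-\theta)\|\delta K^{1/2}\nabla p\|\big),
\end{equation}
and likewise for the time derivatives. Consequently, for smooth solutions and with constants as in Theorem~\ref{thm:main}, the errors in \eqref{main1}--\eqref{main3} are
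\begin{enumerate}[label={\rm(\roman*)},nosep]
\item $O(h)$ for the method of \cite{AKY} on simplices;
\item $O(h+\|\delta\|)$ for the method of \cite{AKY} on quadrilaterals;
\item $O(h)$ for the corrected method on every shape-regular quasi-uniform grid of convex quadrilaterals, and more generally on every shape-regular grid that satisfies {\bf(G)}.
\end{enumerate}
\end{corollary}
\begin{proof}
The canonical Raviart--Thomas interpolants are competitors in the definitions of $\sigma^0$ and $z^0$. Their $L^2$ error on $E$ is at most $Ch_E$ times the $H^1(E)$ seminorm, also on general quadrilaterals \cite{ABF}. The remaining terms are bounded by \eqref{I-bound}, the approximation property of $\Q_h$, and the Poincar\'e inequality on $E$ and $\omega_E$. For (iii) we also use Lemma~\ref{lem:G}.
\end{proof}

\begin{remark}
For isotropic materials, $\eta_E\le Ch$ holds if $K$ varies by a relative amount $O(h)$ on each element and $\log\mu$ and $\log(2\mu+d\lambda)$ are element-wise Lipschitz. The pressure term $\alpha\|\beta^{1/2}(p-p_h)\|_*$ in $e_1$ is controlled even when $c_0=0$ and $K\to0$, which is the regime of pressure oscillations in \cite{PW}. As usual, the norms of the exact solution may depend on the parameters, for example through boundary layers.
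\end{remark}

\begin{remark}
The estimate of \cite[Theorem 6.1]{AKY} is recovered by fixing $A$, $K$, and $\alpha$ and taking $\theta=0$ and $\delta_E\le Ch$. Then $\beta$ and $k$ are bounded below, so $e_1$, $e_2$, and \eqref{I-bound} control the $L^2$ errors of all five variables. On each element $\dvr\sigma_h$ and $\dvr z_h$ are multiples of the inverse Jacobian determinant of the element map, whose relative oscillation is at most $C\delta_E$. Hence
\[
\|\dvr(\sigma-\sigma_h)\|\le\|f-Q^0f\|+C\|\delta f\|,
\]
and $\|\dvr(z-z_h)\|$ is bounded in the same way through $e_3$. On general quadrilaterals these spaces do not approximate the divergence \cite{ABF}, which is why $e_3$ involves element means.
\end{remark}

\section{Fully-discrete methods}
Let $0=t_0<\dots<t_{n_T}=T$, $\Delta t_n=t_n-t_{n-1}$, and $\Delta t=\max\Delta t_n$. A superscript $n$ indicates the time $t_n$. The backward Euler method starts from \eqref{init}, imposes \eqref{hyb1} at each $t_n$, and replaces \eqref{hyb2} by
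\begin{equation}\label{BE}
m_h^n(w)-m_h^{n-1}(w)+\Delta t_n\,b(p_h^n,w)=\Delta t_n(q^n,w)\qquad\forall w\in\Wc.
\end{equation}
Each step has a unique solution, because $B+\Delta t_nb$ is positive definite. We write $\|g\|_{l^2}^2=\sum_{n\ge1}\Delta t_n|g^n|^2$ and $\|g\|_{l^\infty}=\max_n|g^n|$.

\begin{theorem}\label{thm:discr}
Let $\mathcal R=\dot\Ec_1+\Delta t\,(c_0^{1/2}\|\dt^2p\|+\|A^{1/2}\dt^2\sigma_e\|)$. Under the hypotheses of Theorem~\ref{thm:main}, and for arbitrary time steps,
\begin{align*}
\|e_1\|_{l^\infty}+\|e_2\|_{l^2}&\le C\big(\Ec_0+\|\mathcal R\|_{L^1}+\|\Ec_2\|_{l^2}\big),\\
\|e_2\|_{l^\infty}+\|e_3\|_{l^2}&\le C\big(\Ec_0+\|\mathcal R\|_{L^2}+\|\dot\Ec_2\|_{L^1}\big),
\end{align*}
with $C$ independent of the time steps and of the quantities listed in Theorem~\ref{thm:main}.
\end{theorem}
\begin{proof}
From \eqref{ident} and \eqref{BE},
\begin{equation}\label{errBE}
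B(\phi^n-\phi^{n-1},w)+\Delta t_nb(\psi^n,w)=g^n(w):=(\ell^n-\ell^{n-1})(w)-\int_{t_{n-1}}^{t_n}(t-t_{n-1})(\dt^2m,w)\,dt.
\end{equation}
We have $|\dvr\dt^2u|\le\beta^{1/2}|A^{1/2}\dt^2\sigma_e|$, and $\dvr\dt^2u$ has zero mean if $\Gamma_N=\emptyset$. So \eqref{B-bounds} and \eqref{ell} give $|g^n(w)|\le C\mathcal R_n\|w\|_B$, where $\mathcal R_n=\int_{t_{n-1}}^{t_n}\mathcal R\,dt$. Taking $w=\phi^n$, and then $w=\dot\phi^n:=(\phi^n-\phi^{n-1})/\Delta t_n$, we obtain
\begin{align*}
\tfrac12(\|\phi^n\|_B^2-\|\phi^{n-1}\|_B^2)+\Delta t_n\|\psi^n\|_b^2&\le C\mathcal R_n\|\phi^n\|_B+C\Delta t_n\Ec_2^n\|\psi^n\|_b,\\
\tfrac12(\|\psi^n\|_b^2-\|\psi^{n-1}\|_b^2)+\Delta t_n\|\dot\phi^n\|_B^2&\le C\mathcal R_n\|\dot\phi^n\|_B+C\|\psi^n\|_b\int_{t_{n-1}}^{t_n}\dot\Ec_2\,dt.
\end{align*}
Sum over $n$, use \eqref{start} and $\sum\mathcal R_n^2/\Delta t_n\le\|\mathcal R\|_{L^2}^2$, and argue as for \eqref{elem}. Lemmas~\ref{lem:elast} and \ref{lem:flow} then bound $e_1$ and $e_2$. By \eqref{errBE} and \eqref{B-bounds}, $e_3^n\le C(\mathcal R_n/\Delta t_n+\|\dot\phi^n\|_B)$.
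\end{proof}

\subsection{Reduction to a cell-centered displacement-pressure system}
The correction preserves the algebraic structure found in \cite{AKY}.

\begin{proposition}
For both methods, the unknowns $u_{F,r}$, $\gamma_h(r)$, and $p_{F,r}$ can be eliminated by solving independent symmetric positive definite systems at the vertices. The remaining matrix for the cell values is block-skew-symmetric and positive definite.
\end{proposition}
\begin{proof}
The maps $G_E$ involve cell values only, so the listed unknowns enter $a$ and $b$ only through the corners at $r$. Split the matrix of $a$ into cell and vertex blocks $\mathsf A_{cc},\mathsf A_{cv},\mathsf A_{vc},\mathsf A_{vv}$. Then $\mathsf A_{vv}$ is block-diagonal, and it is positive definite by \eqref{korn}. The same holds for the vertex block of $b$. Let $\mathsf S_a$ and $\mathsf S_b$ be the two Schur complements, which are symmetric and positive definite. Let $\mathsf M$ be the mass matrix of $W_h$, and let $(\mathsf D_c,\mathsf D_v)$ be the matrix of $\alpha(\tr\nabla_hv,w)_Q$. Elimination gives
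\[
\begin{pmatrix}\mathsf S_a&-\mathsf D^T\\ \mathsf D&c_0\mathsf M+\Delta t_n\mathsf S_b+\mathsf D_v\mathsf A_{vv}^{-1}\mathsf D_v^T\end{pmatrix},\qquad\mathsf D=\mathsf D_c-\mathsf D_v\mathsf A_{vv}^{-1}\mathsf A_{vc}.
\]
Both diagonal blocks are symmetric and positive definite.
\end{proof}

\begin{remark}
The corrected method is locally conservative. Testing with face values shows that $z_h\in Z_h$ and that $\sigma_h+\delta_E^2(\nabla_hu_h-G_Eu_h)\in\X_h$. The additional terms in the cell equations are linear in $G_Ev$ or $G_Ew$. These are linear combinations of jumps across the edges inside $\omega_E$, so the additional terms are single-valued edge fluxes.
\end{remark}

\section{Sharpness of the estimates}
In this section $\Om=(0,1)^2$, $\Gamma_D=\Gamma_D^{pres}=\partial\Om$, $K=I$, $c_0=0$, $\alpha=\mu=1$, and $\lambda$ is constant. The exact solutions do not depend on time. We start from the square grid with vertices $(ih,jh)$, where $h$ now denotes the spacing and is small. The grids below satisfy (C4).

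\subsection{Distorted grids}
The loss of accuracy of symmetric multipoint flux methods on rough grids has been observed in \cite{AEKWY,WXY}. The following example gives the exact rate. Let $p\in C_0^\infty(\Om)$ equal $x_1$ on $[\frac14,\frac34]^2$, and let $u=0$, $f=\nabla p$, and $q=-\Delta p$. For $0<\epsilon\le\frac14$, move each interior vertex with $i,j\in4\mathbb Z$ by $(\epsilon h,0)$. Then $\delta_E\le C\epsilon$.

\begin{proposition}\label{prop:rough}
For the method of \cite{AKY} and all $t$,
\[
c\,\epsilon\le\|z-z_h\|\le C(h+\epsilon).
\]
In particular, the method does not converge for fixed $\epsilon$, and its order is exactly $s$ for $\epsilon=h^s/4$, $0<s\le1$.
\end{proposition}
\begin{proof}
The upper bound is \eqref{main3} with \eqref{rate}. Take a moved vertex with indices $(i,j)$ in $[\frac13,\frac23]^2$. Let $F$ be the edge from $r=((i+1)h,jh)$ to $r'=r+(0,h)$, with $E$ on its left and $E'$ on its right. Then $x_{E',r}-x_{E,r}=((1-\epsilon/2)h,0)$ and $x_{E',r'}-x_{E,r'}=(h,0)$. On these elements $\nabla_hp_h=(1,0)+z-z_h$. Let $Y$ be the largest corner value of $|z-z_h|$ on $E\cup E'$. Applying \eqref{grad2} at $r$ and at $r'$ gives two expressions for the difference of the cell values:
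\[
p_{E'}-p_E=(1-\epsilon/2)h+O(hY),\qquad p_{E'}-p_E=h+O(hY).
\]
Hence $Y\ge c\epsilon$. Since $z$ is constant on $E\cup E'$, this means $\|z-z_h\|_{E\cup E'}\ge c\epsilon h$. There are at least $ch^{-2}$ disjoint pairs of this kind.
\end{proof}

\begin{remark}
The same argument explains why we do not mix element types. Let the edge $rr'$ separate a triangle from a parallelogram. The points $x_{F,r}$ and $x_{F,r'}$ differ by $(r-r')/3$ for the triangle and coincide for the parallelogram. A locally linear pressure with a nonzero derivative along the edge therefore causes a velocity error of order one on these two elements. So \cite[Theorem 6.1]{AKY}, whose setting allows such grids, has to be restricted to grids of one element type.
\end{remark}

\subsection{The checkerboard mode}
On the square grid the two methods coincide. We show that $\sigma_h^\sharp$ cannot be replaced by $\sigma_h$ in $e_1$, in the spirit of the example in \cite{BN}.

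\begin{proposition}\label{prop:checker}
For each small $h$ there are data for which $N_1\le C$ and $N_2=0$, uniformly in $h$ and $\lambda$, while
\[
\liminf_{\lambda\to\infty}\|\sigma-\sigma_h\|_*\ge c.
\]
\end{proposition}
\begin{proof}
Let $\tau_h\in\X_h$ have the corner value $(-1)^{i+j}ih\,I$ at $(ih,jh)$. Put $f=-\dvr\tau_h$, $q=0$, and $p=0$, and let $(\sigma,u)$ solve the elasticity problem with load $f$. The mean traction of $\tau_h$ on each edge is $O(h)$. So $f=-\dvr\tau^0$ for some $\tau^0\in\X_h^0$ with $|\tau^0|\le Ch$. It follows that $\|f\|\le C$ and $\|f\|_{H^{-1}}\le Ch$. On a convex polygon, uniformly in $\lambda$,
\[
\|u\|_2+\lambda\|\dvr u\|_1\le C\|f\|,\qquad\|u\|_1+\lambda\|\dvr u\|\le C\|f\|_{H^{-1}},
\]
see \cite{BS}. Thus $N_1\le C$ and $\|\sigma\|\le Ch$. By \eqref{main3}, $\|p_h\|\le C$.

The field $\sigma_h-\tau_h$ is divergence-free and $Q$-orthogonal to $\Q_h$. Using it as a test function in the first equation of \eqref{mixed} gives
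\[
\|A^{1/2}(\sigma_h-\tau_h)\|_Q\le\|A^{1/2}(\tau_h+p_hI)\|_Q\le C\beta^{1/2}\to0\qquad\text{as }\lambda\to\infty.
\]
Let $\mathcal K$ be the space of divergence-free fields in $\X_h$ whose corner values are multiples of $I$. Since $h$ is fixed and $\X_h$ has finite dimension, the distance from $\sigma_h-\tau_h$ to $\mathcal K$ tends to zero. For a field in $\mathcal K$, continuity of the fluxes forces a single value at each vertex. The zero divergence forces equal values at opposite vertices of each square. So the field is constant on the vertices with $i+j$ even, and on those with $i+j$ odd. On each of these sets $\tau_h=\pm x_1I$, and hence the distance from $\tau_h$ to $\mathcal K$ is at least $c$. Since $I\in\mathcal K$, we conclude that $\liminf\|\sigma-\sigma_h\|_*\ge c-Ch$.
\end{proof}

For the same data, Corollary~\ref{cor:rate} gives $\|\sigma-\sigma_h^\sharp\|_*\le Ch$ uniformly in $\lambda$.

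\end{document}
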